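\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sobolev smoothness of the weight and the exact threshold\\ for Lavrentiev's gap in double phase functionals}
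\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when Sobolev regularity of the weight excludes Lavrentiev's gap for the double phase functional
\[
u\mapsto\int_\Omega\big(|\nabla u|^p+a(x)|\nabla u|^q\big)\dd x\,,\qquad 1\le p\le q<\infty,\quad q>1,\quad a(\cdot)\ge0\,.
\]
Given $s>0$ and $1\le r\le\infty$, the gap is absent for all weights $a\in W^{s,r}$ if and only if
\[
q\le p-\frac pr+s\max\Big(1,\frac{p-1}{N-1}\Big)\,.
\]
The same holds for the larger Nikolskii space $B^s_{r,\infty}$. The case $r=\infty$ contains the known results for $C^{k,\alpha}$ weights. For $r<\infty$ and $p\ne N$, the range is strictly wider than the one given by Sobolev embedding, and the weight may be discontinuous and unbounded. In particular, $q$ integrable derivatives of the weight exclude the gap for every $p$ and in every dimension.
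\end{abstract}

\section{Introduction and main results}
This paper concerns the double phase functional
\begin{equation}\label{eq:F}
\cF[u]\coloneqq\int_\Omega\big(|\nabla u|^p+a(x)|\nabla u|^q\big)\dd x\,.
\end{equation}
Throughout, $N\ge2$, $\Omega\subset\rn$ is a bounded Lipschitz domain, $1\le p\le q<\infty$, $q>1$, and the weight $a\in L^1(\Omega)$ is non-negative. We ask how many derivatives of $a$, and how much integrability of these derivatives, are needed to rule out Lavrentiev's phenomenon. Theorems~\ref{thm:main} and~\ref{thm:sharp} answer this question on the whole Sobolev scale, endpoints included.

\head{Lavrentiev's phenomenon.} We say that Lavrentiev's gap is absent for $\cF$ if
\begin{equation}\label{eq:nogap}
\inf_{u\in u_0+W^{1,1}_0(\Omega)}\cF[u]=\inf_{u\in u_0+C_c^\infty(\Omega)}\cF[u]\qquad\text{for all $u_0\in W^{1,1}(\Omega)$ with $\cF[u_0]<\infty$.}
\end{equation}
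Zhikov~\cite{Zh95} showed that \eqref{eq:nogap} may fail. Further examples, in which minimizers are also very irregular, are given in~\cite{ELM,FMM}. Conversely, smooth approximation is a starting point of the regularity theory for~\eqref{eq:F}, see~\cite{ELM,CM,BCM}.

\head{Double phase functionals and prior results.} For $a\in C^{0,\alpha}$, the gap is absent if $q\le p+\alpha\max(1,p/N)$, see~\cite{ELM,BGS}. In~\cite{BCFM}, this was extended to weights with a prescribed rate of decay, which include the non-negative $C^{1,\alpha}$ functions. Borowski~\cite[Theorem~1]{Bor} then treated smoothness of any order. He proved \eqref{eq:nogap} for
\[
q\le p+(k+\alpha)\max(1,p/N)\,,
\]
provided that $a$ is non-negative and of class $C^{k,\alpha}$ in a neighbourhood of $\overline\Omega$. The fractal examples of Balci, Diening and Surnachev~\cite[Theorem~34]{BDS} exhibit a gap when $q>p+(k+\alpha)m_p$, where
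\[
m_p\coloneqq\max\Big(1,\frac{p-1}{N-1}\Big)\,.
\]
Very recently, H\"ast\"o and Ok~\cite{HO} proved that for $k=0$ the factor $m_p$ is the correct one. Their truncation lemma, combined with \cite[Corollary~2.1]{Bor}, gives the same factor for all $k$.

All these results measure the smoothness of $a$ in the uniform norm. Sobolev dependence on $x$ is an equally standard assumption in regularity theory, see~\cite{DM,EP}. For $a\in W^{s,r}$, however, the results above apply only through the embedding into H\"older spaces. This requires $sr>N$ and gives at best
\begin{equation}\label{eq:embed}
q\le p+\Big(s-\frac Nr\Big)m_p\,.
\end{equation}
Discontinuous weights have been treated under Muckenhoupt-type conditions in~\cite{Bor,ADKO}. For purely weighted Sobolev spaces, density of smooth functions under a Sobolev assumption on the root $a^{1/q}$ is studied in~\cite{Tol}.

\head{Main result.} Let $s>0$ and $r\in[1,\infty]$. The Nikolskii space $B^s_{r,\infty}(\rn)$ consists of those $f\in L^r(\rn)$ whose differences of some integer order $\ell>s$ satisfy $\|\Delta^\ell_hf\|_{L^r}\le c|h|^s$ for all $h\in\rn$. We write $B^s_{r,\infty}(\Omega)$ for the space of restrictions to $\Omega$. By standard embedding and extension theorems~\cite{Tri,Ste,Ryc},
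\begin{equation}\label{eq:incl}
B^{s+\ve}_{r,\infty}(\Omega)\subset W^{s,r}(\Omega)\subset B^s_{r,\infty}(\Omega)\,,\qquad C^{k,\alpha}(\overline\Omega)\subset B^{k+\alpha}_{\infty,\infty}(\Omega)\,,
\end{equation}
for every $\ve>0$, whether or not $s$ is an integer.

\begin{theorem}[Absence of Lavrentiev's phenomenon]\label{thm:main}
Let $s>0$ and $r\in[1,\infty]$ satisfy
\begin{equation}\label{eq:range}
q\le p-\frac pr+s\max\Big(1,\frac{p-1}{N-1}\Big)\,.
\end{equation}
Then \eqref{eq:nogap} holds for every non-negative $a\in B^s_{r,\infty}(\Omega)$, and in particular for every non-negative $a\in W^{s,r}(\Omega)$.
\end{theorem}

The choice $r=\infty$ recovers \cite[Theorem~1]{Bor}, with the factor $m_p$ and with no assumption on $a$ outside $\Omega$. (The case $p=q=1$, which we have excluded, is trivial for bounded weights.) The main novelty is the case $r<\infty$. Finite integrability of the derivatives costs only $p/r$ in \eqref{eq:range}, against $Nm_p/r$ in \eqref{eq:embed}, and $Nm_p>p$ unless $p=N$. For $p\le N$, the condition reads
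\[
q\le p+s-\frac pr
\]
and does not involve the dimension. It allows $q>p$ as soon as $sr>p$, although for $sr<N$ the weight may be unbounded on every ball. For instance, if $p=2$ and $a\in W^{2,2}$, then there is no gap for $q\le3$, whereas the embedding gives nothing when $N\ge4$.

\head{Sharpness of Theorem~\ref{thm:main}.} Condition \eqref{eq:range} cannot be relaxed for any values of the parameters. In fact, for given $p$ and $q$, one weight serves as a counterexample for all the remaining pairs $(s,r)$.

\begin{theorem}[Presence of Lavrentiev's phenomenon]\label{thm:sharp}
For all $\Omega$, $p$ and $q$, there exist a non-negative $a\in L^1(\rn)$ and $u_0\in C^\infty(\rn)$ such that
\[
\inf_{u\in u_0+W^{1,1}_0(\Omega)}\cF[u]<\inf_{u\in u_0+C_c^\infty(\Omega)}\cF[u]\,,
\]
and $a\in W^{s,r}(\rn)$ for every pair $s>0$, $r\in[1,\infty]$ that violates \eqref{eq:range}. If $p<q$, then $a$ is H\"older continuous.
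\end{theorem}

Together with \eqref{eq:incl}, the two theorems give a characterization.

\begin{corollary}[The exact threshold]
Let $s>0$, $r\in[1,\infty]$, and let $X$ be either $W^{s,r}(\Omega)$ or $B^s_{r,\infty}(\Omega)$. Then \eqref{eq:nogap} holds for all non-negative $a\in X$ if and only if \eqref{eq:range} is satisfied.
\end{corollary}

The case $r=1$ strengthens the statement of \cite[Corollary~1.1]{Bor} that $C^\infty$ weights never produce a gap.

\begin{corollary}[No gap for weights with $q$ integrable derivatives]
If $a\in W^{q,1}(\Omega)$, then \eqref{eq:nogap} holds for every $p\in[1,q]$. For $p\le N$, the order $q$ cannot be lowered.
\end{corollary}

\head{Muckenhoupt condition on most segments.} The proof in \cite{Bor} factorizes $a$ into a Muckenhoupt weight and a weight with controlled decay. The second factor is built from pointwise values of the derivatives of $a$, which we do not control. We use a different property: the weight satisfies a one-dimensional Muckenhoupt condition on all short segments, except for a family of segments on which it is small in $L^r$.

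For a measurable $a:\rn\to[0,\infty)$, a vector $h\in\rn$ and $K>0$, we define the exceptional set
\[
E^q_{h,K}(a)\coloneqq\Big\{x\in\rn:\ a(x)>0\ \text{ and }\ a(x)\Big(\int_0^1a(x+th)^{-\frac1{q-1}}\dd t\Big)^{q-1}>K\Big\}\,.
\]
Given $s>0$ and $r\in[1,\infty]$, we say that a non-negative $a\in L^1_{\rm loc}(\rn)$ belongs to the class $\cS^{s,r}_q$ if there are constants $K$ and $c$ such that
\begin{equation}\label{eq:class}
\|a\|_{L^r(E^q_{h,K}(a))}\le c\,|h|^s\Big(\log\frac1{|h|}\Big)^{q-1}\qquad\text{whenever }0<|h|\le\tfrac12\,.
\end{equation}
Theorem~\ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:class}
If $a\in\cS^{s,r}_q$ and \eqref{eq:range} is satisfied, then \eqref{eq:nogap} holds.
\end{theorem}

\begin{theorem}\label{thm:structure}
Let $r\in[1,\infty]$ and $\frac1r<s\le q-1+\frac1r$. If $f\in B^s_{r,\infty}(\rn)$ has compact support, then $|f|\in\cS^{s,r}_q$. If $s-\frac1r$ is not an integer, then \eqref{eq:class} holds without the logarithm.
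\end{theorem}

No sign condition is imposed on $f$. This is why the weight in Theorem~\ref{thm:main} does not need a non-negative extension beyond $\Omega$.

\head{Methods.} Theorem~\ref{thm:structure} is proved on each line separately. As in \cite[Lemma~3.4]{Bor}, a derivative that stays away from zero on a segment controls negative powers of the weight there. The new point is the treatment of the remaining segments, on which the weight is dominated by its next derivative. By a Rolle-type argument, this derivative has to oscillate between such segments. Their total contribution is therefore bounded by its $r$-variation, which the Nikolskii norm controls.

For Theorem~\ref{thm:class}, we first make the function bounded, as in \cite{BGS}, or H\"older continuous if $p>N$, by the truncation of \cite{HO}. We then estimate its difference quotients in the weighted space. On the exceptional set, H\"older's inequality pairs the $L^r$ norm of the weight with the $p$-energy, which produces the term $p-p/r$. Averaging mollifications over many scales absorbs the logarithm in \eqref{eq:class}, and this gives the endpoint in all cases. That density of smooth functions can survive logarithmic losses is known from the work of Zhikov~\cite{Zh06}.

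The example in Theorem~\ref{thm:sharp} uses the fractal geometry of \cite{BDS}. We take a Cantor set that is critical up to a logarithmic factor, and keep track of the measure of the support of the weight at each scale.

\head{Organization.} Section~\ref{sec:further} contains a general approximation result, Theorem~\ref{thm:approx}, and its consequences. We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure}, Theorems~\ref{thm:main}, \ref{thm:class} and~\ref{thm:approx} in Section~\ref{sec:approx}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\head{Notation.} We write $r'$ for the H\"older conjugate of $r$, so that $p/r'=p-p/r$, and we set $1/\infty=0$. The space $L^q(a)$ is the Lebesgue space of the measure $a\dd x$. The oscillation of $g$ on a compact interval $J$ is $\osc_Jg=\max_Jg-\min_Jg$. Functions in $W^{1,1}_0(\Omega)$ are extended by zero. Positive constants are denoted by $c$ and may change between occurrences.

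\section{Further results}\label{sec:further}
\subsection{General approximation results}
Every function of finite energy can be approximated, not only a minimizer. As in \cite{BCM,Bor}, the range improves if the function is known to be H\"older continuous.

\begin{theorem}[General approximation]\label{thm:approx}
Let $a\in\cS^{s,r}_q$, and let $u\in W^{1,1}_0(\Omega)$ satisfy $\cF[u]<\infty$. Assume that one of the following holds:
\begin{enumerate}[i)]
\item the exponents satisfy \eqref{eq:range};
\item $u\in C^{0,\gamma}(\overline\Omega)$ for some $\gamma\in(0,1)$, and $q\le p-\frac pr+\frac s{1-\gamma}$.
\end{enumerate}
Then there are $u_n\in C_c^\infty(\Omega)$ with $\cF[u_n-u]\to0$. In particular, $u_n\to u$ in $W^{1,p}(\Omega)$ and $\cF[u_n]\to\cF[u]$.
\end{theorem}

The theorem applies to Nikolskii functions and also to their powers.

\begin{corollary}\label{cor:powers}
Let $s>0$, $r\in[1,\infty]$ and $\theta>0$, with $\theta r\ge1$. Let $a=|f|^\theta$, where $f\in B^{s/\theta}_{\theta r,\infty}(\Omega)$. Then the conclusion of Theorem~\ref{thm:approx} holds in case i). If $sr>1$, it also holds in case ii).
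\end{corollary}

For $\theta=1$, these are the weights of Theorem~\ref{thm:main}. For $\theta=s=q$ and $r=1$, we obtain density for all $p\le q$ whenever $a^{1/q}\in W^{1,q}(\Omega)$.

\subsection{Density in Musielak--Orlicz--Sobolev spaces of multi-phase type}
Our approximation procedure does not depend on the weight, so it handles several phases at once.

\begin{corollary}\label{cor:multi}
For $i=1,\dots,l$, let $q_i\ge p$, $q_i>1$, and let $a_i\in B^{s_i}_{r_i,\infty}(\Omega)$ be non-negative, where $(q_i,s_i,r_i)$ satisfies \eqref{eq:range}. Then, for every $d\ge1$, the set $C_c^\infty(\Omega;\R^d)$ is dense in the space of those $u\in W^{1,p}_0(\Omega;\R^d)$ for which the norm
\[
\|\nabla u\|_{L^p}+\sum_{i=1}^l\|\nabla u\|_{L^{q_i}(a_i)}
\]
is finite. If $p>N$, then $\Omega$ may be any bounded open set.
\end{corollary}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}
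We first prove a one-dimensional estimate, Proposition~\ref{prop:line}, for a function split into a smooth part and a remainder. We then apply it on almost every line, splitting $f$ at the frequency $1/|h|$.

The only property of Nikolskii spaces that we use is the following one. A function $f$ belongs to $B^s_{r,\infty}(\rn)$ if and only if $f=\sum_{j\ge0}f_j$ in $L^r$, where the $f_j$ are smooth and
\begin{equation}\label{eq:LP}
\|D^if_j\|_{L^r(\rn)}\le c_i\,2^{j(i-s)}\qquad\text{for all }i,j\ge0\,.
\end{equation}
Necessity is the Littlewood--Paley decomposition together with Bernstein's inequality, see \cite[Sections 2.3.1 and 2.5.12]{Tri}. Sufficiency follows by summing $\|\Delta_h^\ell f_j\|_{L^r}\le c\min(1,2^j|h|)^\ell2^{-js}$. The bounds \eqref{eq:LP} survive multiplication by a fixed function in $C_c^\infty(\rn)$. Hence every element of $B^s_{r,\infty}(\Omega)$ has a compactly supported extension, and for compactly supported $f$ we may take $f_j\in C_c^\infty(\rn)$.

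We shall also use the mean value theorem for divided differences. If $i\ge1$, $g\in C^i([t_0,t_i])$, and the points $t_0<\dots<t_i$ are at mutual distances at least $\ell$, then
\begin{equation}\label{eq:DD}
\min_{[t_0,t_i]}|g^{(i)}|\le i!\,\Big|\sum_{\nu=0}^i\frac{g(t_\nu)}{\prod_{\mu\ne\nu}(t_\nu-t_\mu)}\Big|\le(i+1)!\,\ell^{-i}\max_\nu|g(t_\nu)|\,.
\end{equation}

The first lemma identifies the intervals on which the Muckenhoupt condition holds. It rests on the classical sublevel set estimate, cf.~\cite{CCW}.

\begin{lemma}\label{lem:good}
Let $k\ge0$ be an integer and let $\kappa>k$. There is $K=K(k,\kappa)$ with the following property. If $I$ is a compact interval of length $1$ and $g\in C^k(I)$ satisfies $\max_I|g|>2\osc_Ig^{(k)}$, then
\[
\max_I|g|\,\Big(\int_I|g|^{-1/\kappa}\dd t\Big)^\kappa\le K\,.
\]
\end{lemma}
\begin{proof}
We may assume that $\max_I|g|=1$. We have $\max_I|g^{(i)}|\le\min_I|g^{(i)}|+\osc_Ig^{(i)}$ for $i\le k$, and $\osc_Ig^{(i)}\le\max_I|g^{(i+1)}|$ for $i<k$. Therefore
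\[
1\le\sum_{i=0}^k\min_I|g^{(i)}|+\osc_Ig^{(k)}\,,
\]
and so $\min_I|g^{(i)}|\ge\frac1{2k+2}$ for some $i\le k$. If $i=0$, we are done.

Let $i\ge1$, and consider the compact set $A=\{t\in I:|g(t)|\le\ve\}$. If $|A|>0$, then $A$ contains $i+1$ points at mutual distances at least $|A|/i$. By \eqref{eq:DD}, $|A|\le c(k)\ve^{1/i}$. Since $\kappa>i$, we conclude that
\[
\int_I|g|^{-1/\kappa}\dd t\le1+c(k)\int_1^\infty\lambda^{-\kappa/i}\dd\lambda\le c(k,\kappa)\,.\qedhere
\]
\end{proof}

For a continuous $\psi:\R\to\R$, we set
\[
\psi^*(t)\coloneqq\max_{[t,t+1]}|\psi|\,,\qquad V_r(\psi)\coloneqq\sup\Big\|\big(\osc_J\psi\big)_J\Big\|_{\ell^r}\,,
\]
where the supremum is taken over finite families of pairwise disjoint compact intervals $J$. Both $\|\psi^*\|_{L^r}$ and $V_r(\psi)$ are subadditive in $\psi$. The next lemma is the elementary estimate behind the embedding of $B^{1/r}_{r,1}(\R)$ into the functions of bounded $r$-variation~\cite{Pee}.

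\begin{lemma}\label{lem:var}
For $\psi\in C_c^1(\R)$ and $\ell>0$, let $P_\ell(\psi)\coloneqq\ell^{-1/r}\|\psi\|_{L^r}+\ell^{1-1/r}\|\psi'\|_{L^r}$. Then
\[
\|\psi\|_{L^\infty}\le P_\ell(\psi)\,,\qquad V_r(\psi)\le2P_\ell(\psi)\,,\qquad\text{and}\qquad\|\psi^*\|_{L^r}\le P_\ell(\psi)\quad\text{if }\ell\le1\,.
\]
\end{lemma}
\begin{proof}
If $|J|\ge\ell$, then each point of $J$ lies in a subinterval of length $\ell$, and H\"older's inequality gives
\[
\max_J|\psi|\le\ell^{-1/r}\|\psi\|_{L^r(J)}+\ell^{1-1/r}\|\psi'\|_{L^r(J)}\,.
\]
This proves the first bound. Taking $J=[t,t+1]$ and then the $L^r$ norm in $t$, we get the third one. If $|J|\le\ell$, then $\osc_J\psi\le\ell^{1-1/r}\|\psi'\|_{L^r(J)}$. Using one of these two estimates for each interval of a disjoint family, and taking the $\ell^r$ norm, we get the second bound.
\end{proof}

The following lemma is the key step. On the set where a function is dominated by its $i$-th derivative, the size of this derivative is controlled by its variation.

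\begin{lemma}\label{lem:rolle}
Let $i\ge1$, $G\in C_c^i(\R)$ and $Z\coloneqq\{t\in\R:|G(t)|\le7(G^{(i)})^*(t)\}$. Then
\[
\|(G^{(i)})^*\|_{L^r(Z)}\le c(i)\,V_r(G^{(i)})\,.
\]
\end{lemma}
\begin{proof}
For $r=\infty$ the claim is clear, because $G^{(i)}$ vanishes somewhere. Let $r<\infty$, put $L=14(i+1)!$, and fix $\tau\in[0,L)$. As $G$ has compact support, the set $Z_\tau\coloneqq Z\cap(\tau+L\mathbb Z)$ is unbounded from above and from below. We split it into blocks of $i+1$ consecutive elements.

For a block $t_0<\dots<t_i$, let $J=[t_0,t_i+1]$ and $M=\max_\nu(G^{(i)})^*(t_\nu)$. Then $M\le\max_J|G^{(i)}|$. On the other hand, $|G(t_\nu)|\le7M$ for all $\nu$, so \eqref{eq:DD} yields
\[
\min_J|G^{(i)}|\le7(i+1)!\,L^{-i}M\le M/2\,.
\]
Thus $M\le2\osc_JG^{(i)}$. The intervals $J$ of different blocks are disjoint, since $L>1$. Hence
\[
\sum_{t\in Z_\tau}(G^{(i)})^*(t)^r\le(i+1)\,2^r\,V_r(G^{(i)})^r\,.
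\]
It remains to integrate over $\tau\in[0,L)$.
\end{proof}

\begin{proposition}\label{prop:line}
Let $k$, $\kappa$ and $K$ be as in Lemma~\ref{lem:good}. Let $g=G+R$, where $G\in C_c^{k+1}(\R)$ and $R\in C^k(\R)$, and let
\[
E\coloneqq\Big\{t\in\R:\ g(t)\ne0\ \text{ and }\ |g(t)|\Big(\int_t^{t+1}|g|^{-1/\kappa}\Big)^\kappa>K\Big\}\,.
\]
Then
\[
\|g\|_{L^r(E)}\le c(k)\Big(V_r(G^{(k+1)})+\sum_{i=0}^k\|(R^{(i)})^*\|_{L^r}\Big)\,.
\]
\end{proposition}
\begin{proof}
Put $b=(G^{(k+1)})^*$ and $\varrho=\sum_{i=0}^k(R^{(i)})^*$. If $t\in E$, then the hypothesis of Lemma~\ref{lem:good} fails on $[t,t+1]$. Consequently,
\[
|g(t)|\le2\osc_{[t,t+1]}g^{(k)}\le2b(t)+4\varrho(t)\,.
\]
If $b(t)\le\varrho(t)$, then $|g(t)|\le6\varrho(t)$. Otherwise $|g(t)|\le6b(t)$ and $|G(t)|\le|g(t)|+\varrho(t)\le7b(t)$, so $t$ belongs to the set $Z$ of Lemma~\ref{lem:rolle} with $i=k+1$. Thus $|g|\le6\varrho+6b\one_Z$ on $E$, and Lemma~\ref{lem:rolle} completes the proof.
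\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\beta=s-\frac1r>0$, and let $k\ge0$ be the integer with $k<\beta\le k+1$. Put $\kappa=q-1$. Since $\kappa\ge\beta>k$, Lemma~\ref{lem:good} provides a constant $K$. We write $f=\sum_{j\ge0}f_j$ with $f_j\in C_c^\infty(\rn)$ satisfying \eqref{eq:LP}.

Fix $h$ with $\delta\coloneqq|h|\in(0,\frac12]$. We use the coordinates $x=y+th$, where $y\in h^\perp$ and $t\in\R$, so that $\mathrm dx=\delta\dd t\dd y$. Let
\[
g_{j,y}(t)\coloneqq f_j(y+th)\,,\qquad\ell_j\coloneqq(2^j\delta)^{-1}\,,\qquad P_{i,j}(y)\coloneqq P_{\ell_j}\big(g_{j,y}^{(i)}\big)\,.
\]
As $|g_{j,y}^{(i)}(t)|\le c\,\delta^i|D^if_j(y+th)|$, Fubini's theorem and \eqref{eq:LP} give, for $i\le k+1$,
\begin{equation}\label{eq:Pij}
\delta^{1/r}\|P_{i,j}\|_{L^r(h^\perp)}\le c\,(2^j\delta)^{i+\frac1r}\,2^{-js}=c\,\delta^s(2^j\delta)^{i-\beta}\,.
\end{equation}
Here and below, $c$ does not depend on $h$ or $j$. Define
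\[
Q(y)\coloneqq\sum_{j:\,2^j\delta<1}P_{k+1,j}(y)+\sum_{i=0}^k\ \sum_{j:\,2^j\delta\ge1}P_{i,j}(y)\,.
\]
We sum the bounds \eqref{eq:Pij}. For $i\le k<\beta$, we obtain convergent geometric series. For $i=k+1$, the sum is geometric as well, unless $\beta=k+1$, in which case it has at most $c\log(1/\delta)$ equal terms. Therefore
\begin{equation}\label{eq:Q}
\delta^{1/r}\|Q\|_{L^r(h^\perp)}\le
\begin{cases}
c\,\delta^s&\text{if }\beta<k+1\,,\\
c\,\delta^s\log(1/\delta)&\text{if }\beta=k+1\,.
\end{cases}
\end{equation}

In particular, $Q(y)<\infty$ for almost every $y$. For such $y$, we set
\[
G_y\coloneqq\sum_{j:\,2^j\delta<1}g_{j,y}\,,\qquad R_y\coloneqq\sum_{j:\,2^j\delta\ge1}g_{j,y}\,.
\]
The first sum is finite. The second one involves only $\ell_j\le1$. By Lemma~\ref{lem:var}, it converges uniformly together with its derivatives up to order $k$, and
\[
V_r(G_y^{(k+1)})+\sum_{i=0}^k\|(R_y^{(i)})^*\|_{L^r}\le2Q(y)\,.
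\]
For almost every $y$, we have $f(y+th)=G_y(t)+R_y(t)$ for almost every $t$. The section $\{t:y+th\in E^q_{h,K}(|f|)\}$ then agrees, up to a null set, with the set $E$ of Proposition~\ref{prop:line} for $g=G_y+R_y$. That proposition and Fubini's theorem give
\[
\|f\|_{L^r(E^q_{h,K}(|f|))}\le c\,\delta^{1/r}\|Q\|_{L^r(h^\perp)}\,.
\]
Now \eqref{eq:class} follows from \eqref{eq:Q}, because the logarithm appears there only when $q-1\ge\beta=k+1\ge1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:class} and~\ref{thm:approx}}\label{sec:approx}
\subsection{Proof of Theorem~\ref{thm:approx}}
Let $W$ be the space of all $u\in W^{1,1}_0(\Omega)$ with $\cF[u]<\infty$, normed by $\|\nabla u\|_{L^p}+\|\nabla u\|_{L^q(a)}$. Convergence $u_n\to u$ in $W$ is equivalent to $\cF[u_n-u]\to0$. Every $u\in W$ belongs to $W^{1,p}(\rn)$.

We start with truncation. For $p>N$, the following lemma is due to H\"ast\"o and Ok \cite[Lemma~1.1]{HO}. We include a short proof for completeness.

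\begin{lemma}\label{lem:trunc}
Let $\gamma=1-1/m_p\in[0,1)$. Every $u\in W$ is a limit in $W$ of bounded functions $u_\lambda\in W$ such that $|u_\lambda(x)-u_\lambda(y)|\le c_\lambda|x-y|^\gamma$ for all distinct $x,y\in\rn$.
\end{lemma}
\begin{proof}
If $p\le N$, then $\gamma=0$, and we take $u_\lambda=\max(-\lambda,\min(u,\lambda))$ with $\lambda\to\infty$.

Let $p>N$. Then $u$ is continuous and $\gamma=\frac{p-N}{p-1}$. Define a finite measure on $\R$ by $\mu(A)=\int_{u^{-1}(A)}|\nabla u|^p\dd x$. Let $O_\lambda$ be the union of all bounded open intervals $J$ with $\mu(J)>\lambda|J|$. Each compact subset of $O_\lambda$ is covered by finitely many such intervals, with no point in more than two of them. Hence $|O_\lambda|\le2\mu(\R)/\lambda$. We set
\[
u_\lambda\coloneqq T_\lambda\circ u\,,\qquad T_\lambda(t)\coloneqq\int_0^t\one_{\R\setminus O_\lambda}(\tau)\dd\tau\,.
\]
Then $u_\lambda\in W$ and $\nabla(u-u_\lambda)=\one_{u^{-1}(O_\lambda)}\nabla u$ almost everywhere. The sets $O_\lambda$ decrease to a null set, and $\nabla u=0$ almost everywhere on the preimage of a null set. By dominated convergence, $u_\lambda\to u$ in $W$.

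Given $x\ne y$, let $B$ be the closed ball with diameter $[x,y]$, and let $J$ be the interior of the interval $u(B)$. If $J\subset O_\lambda$, then $u_\lambda$ is constant on $B$. Otherwise $\mu(J)\le\lambda|J|$, and Morrey's inequality gives
\[
|J|^p\le c\,|x-y|^{p-N}\int_B|\nabla u|^p\dd z\le c\,|x-y|^{p-N}\mu(J)\le c\,\lambda\,|x-y|^{p-N}|J|\,.
\]
Thus $|u_\lambda(x)-u_\lambda(y)|\le|J|\le(c\lambda)^{\frac1{p-1}}|x-y|^\gamma$.
\end{proof}

The next lemma will let us add up different scales. Its proof is the splitting argument of Hedberg~\cite{Hed}. In the rest of this section, we use the convention $0^0=0$.

\begin{lemma}\label{lem:sum}
Let $\Lambda>1$ and $0<\sigma\le q$. If finitely many numbers $b_j$ satisfy $0\le b_j\le\Lambda^j$, then
\[
\Big(\sum_jb_j\Big)^q\le c(\Lambda,q,\sigma)\sum_j\Lambda^{j\sigma}b_j^{q-\sigma}\,.
\]
\end{lemma}
\begin{proof}
Denote the sum on the right-hand side by $S^q$. We may assume that $S>0$. The indices with $\Lambda^j\le S$ contribute at most $S\Lambda/(\Lambda-1)$ to $\sum_jb_j$. For the other indices, we use
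\[
b_j^{q-\sigma}\le S^{q-\sigma}(S/\Lambda^j)^\sigma\,.
\]
If $\sigma=q$, this forces $b_j=0$. If $\sigma<q$, it gives $b_j\le S(S/\Lambda^j)^{\sigma/(q-\sigma)}$, and these bounds add up to at most $cS$.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{prop:quot}
Let $a\in\cS^{s,r}_q$, $\gamma\in[0,1)$ and $q\le\frac p{r'}+\frac s{1-\gamma}$. Let $v\in W$ satisfy $|v(x)-v(y)|\le|x-y|^\gamma$ for all distinct $x,y\in\rn$. For $z\in\rn$, set
\[
D_{j,z}(x)\coloneqq2^j\,|v(x+2^{-j}z)-v(x)|\,.
\]
Then there is a constant $c$ such that
\[
\Big\|\frac1n\sum_{j=n+1}^{2n}D_{j,z}\Big\|_{L^q(a)}\le c\qquad\text{for all $n\ge1$ and all $z$ with $\tfrac12\le|z|\le1$.}
\]
\end{proposition}
\begin{proof}
Fix $n$ and $z$. For $n<j\le2n$, write $h_j=2^{-j}z$, $D_j=D_{j,z}$ and $E_j=E^q_{h_j,K}(a)$, with $K$ from \eqref{eq:class}. For almost every $x$, we have
\begin{equation}\label{eq:segment}
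D_j(x)\le\int_0^1|\nabla v(x+th_j)|\dd t\,.
\end{equation}

{\bf Step 1: Outside the exceptional sets.} Let $x\notin E_j$ and $a(x)>0$. Then $a$ is positive almost everywhere on the segment $[x,x+h_j]$. By \eqref{eq:segment}, H\"older's inequality and the definition of $E_j$,
\[
a(x)D_j(x)^q\le K\int_0^1\big(a|\nabla v|^q\big)(x+th_j)\dd t
\]
for almost every such $x$. Integrating in $x$, we get
\begin{equation}\label{eq:goodpart}
\|D_j\one_{\rn\setminus E_j}\|_{L^q(a)}\le K^{1/q}\|\nabla v\|_{L^q(a)}\,.
\end{equation}

{\bf Step 2: On the exceptional sets.} Put $\Lambda=2^{1-\gamma}$ and $\sigma=\min\big(q,\frac s{1-\gamma}\big)$. Then
\[
D_j\le\Lambda^j\,,\qquad\Lambda^{j\sigma}\le2^{js}\,,\qquad0\le q-\sigma\le p/r'\,.
\]
We claim that $\|D_j^{q-\sigma}\|_{L^{r'}}\le c$. If $r=1$, then $q=\sigma$ and the claim is clear. If $r>1$, then
\[
D_j^{(q-\sigma)r'}\le\one_{\{D_j>0\}}+D_j^p\,.
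\]
The functions $D_j$ vanish outside a fixed bounded set, and $\|D_j\|_{L^p}\le\|\nabla v\|_{L^p}$ by \eqref{eq:segment}. This proves the claim.

By \eqref{eq:class}, we have $\|a\|_{L^r(E_j)}\le c\,2^{-js}n^{q-1}$. We apply Lemma~\ref{lem:sum} pointwise with $b_j=D_j\one_{E_j}$, and then use H\"older's inequality:
\begin{equation}\label{eq:badpart}
\int_\rn a\Big(\sum_{j=n+1}^{2n}D_j\one_{E_j}\Big)^q\dd x\le c\sum_{j=n+1}^{2n}2^{js}\int_{E_j}a\,D_j^{q-\sigma}\dd x\le c\sum_{j=n+1}^{2n}2^{js}\|a\|_{L^r(E_j)}\le c\,n^q\,.
\end{equation}
The assertion follows from \eqref{eq:goodpart}, \eqref{eq:badpart} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $H$ be the closure of $C_c^\infty(\Omega)$ in $W$. We have to show that $u\in H$. In case i), we put $\gamma=1-1/m_p$ and replace $u$ by a function $u_\lambda$ from Lemma~\ref{lem:trunc}. In case ii), $u$ vanishes on $\partial\Omega$, so its extension by zero is H\"older continuous. In both cases we may thus assume that $u$ is bounded and that
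\[
|u(x)-u(y)|\le c\,|x-y|^\gamma\quad\text{for }x\ne y\,,\qquad q\le\frac p{r'}+\frac s{1-\gamma}\,.
\]

Since $\Omega$ is a Lipschitz domain, each point of $\overline\Omega$ has an open neighbourhood $U$ and a closed ball $B\subset\{\frac12\le|z|\le1\}$ such that
\begin{equation}\label{eq:cone}
(\overline\Omega\cap U)-\delta B\subset\Omega\qquad\text{for all sufficiently small }\delta>0\,.
\end{equation}
By a finite partition of unity, it suffices to show that $v\coloneqq\eta u\in H$ for every such $U$ and every $\eta\in C_c^\infty(U)$. As $u$ is bounded and $a\in L^1(\Omega)$, we have $v\in W$. After multiplication by a constant, $v$ satisfies the assumptions of Proposition~\ref{prop:quot}.

Choose a non-negative $\rho\in C_c^\infty(\rn)$ supported in $B$, with $\int\rho=1$, and define
\[
v_j(x)\coloneqq\int_Bv(x+2^{-j}z)\rho(z)\dd z\,,\qquad w_n\coloneqq\frac1n\sum_{j=n+1}^{2n}v_j\,.
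\]
By \eqref{eq:cone}, $w_n\in C_c^\infty(\Omega)$ for large $n$. Moreover, $\nabla w_n\to\nabla v$ in $L^p$. Integration by parts gives
\[
\nabla v_j(x)=-2^j\int_B\big(v(x+2^{-j}z)-v(x)\big)\nabla\rho(z)\dd z\,.
\]
Hence, by Minkowski's integral inequality and Proposition~\ref{prop:quot},
\[
\|\nabla w_n\|_{L^q(a)}\le\int_B\Big\|\frac1n\sum_{j=n+1}^{2n}D_{j,z}\Big\|_{L^q(a)}|\nabla\rho(z)|\dd z\le c\,.
\]
Along a subsequence, $\nabla w_n\to\nabla v$ almost everywhere. Since $q>1$, this subsequence also converges to $\nabla v$ weakly in $L^q(a)$. By Mazur's lemma in $L^p\times L^q(a)$, suitable convex combinations of the $w_n$ converge to $v$ in $W$. Thus $v\in H$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:class} and of the corollaries}
\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\cF[u_0]<\infty$, and let $w\in W^{1,1}_0(\Omega)$ satisfy $\cF[u_0+w]<\infty$. Then $w\in W$. By Theorem~\ref{thm:approx}, there are $\varphi_n\in C_c^\infty(\Omega)$ with $\nabla\varphi_n\to\nabla w$ in $L^p$ and in $L^q(a)$. It follows that $\cF[u_0+\varphi_n]\to\cF[u_0+w]$, which proves \eqref{eq:nogap}.
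\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:powers}]
Let $a=|f|^\theta$ be as in Corollary~\ref{cor:powers}. Theorem~\ref{thm:main} corresponds to $\theta=1$.

We first note that \eqref{eq:range} implies $s>1/r$. Indeed, $m_p<q$, while \eqref{eq:range} gives $s\,m_p\ge q-p+p/r\ge q/r$. Hence, in both cases i) and ii), the number
\[
s_0\coloneqq\min\Big(s,\ q-1+\frac1r\Big)
\]
is larger than $1/r$. The assumption on the exponents remains true with $s_0$ in place of $s$. Indeed, if $s_0<s$, then $p/r'+s_0\ge1/r'+s_0=q$, and the factors $m_p$ and $\frac1{1-\gamma}$ are at least $1$.

We extend $f$ to a compactly supported element of $B^{s_0/\theta}_{\theta r,\infty}(\rn)$, and extend $a$ by $|f|^\theta$. The triple $\big(\tilde q,\frac{s_0}\theta,\theta r\big)$, where $\tilde q=1+\frac{q-1}\theta$, satisfies the assumptions that Theorem~\ref{thm:structure} places on $(q,s,r)$. Moreover, directly from the definition,
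\[
E^q_{h,K^\theta}(a)=E^{\tilde q}_{h,K}(|f|)\,.
\]
Raising \eqref{eq:class} for $|f|$ to the power $\theta$, we find that $a\in\cS^{s_0,r}_q$. It remains to apply Theorems~\ref{thm:class} and~\ref{thm:approx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Working with each component separately, we may assume that $d=1$. By the previous proof, each $a_i$ extends to a weight satisfying the assumptions of Theorem~\ref{thm:approx} i) with the exponent $q_i$. The functions $u_\lambda$, $v$ and $w_n$ constructed above depend neither on the weight nor on $q$. So the proof of Theorem~\ref{thm:approx} applies, with Mazur's lemma used in $L^p\times\prod_iL^{q_i}(a_i)$.

If $p>N$ and $\Omega$ is any bounded open set, then $u$ is continuous and vanishes outside $\Omega$. As in~\cite{HO}, the functions $(|u|-\ve)_+\operatorname{sgn}u$ have compact supports in $\Omega$ and converge to $u$ in norm as $\ve\to0$. We apply the first part to them on smooth open subsets of $\Omega$.
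\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
A translation and a dilation of $\Omega$ only change $\cF$ and the weight by constant factors. We may therefore assume that $0\in\Omega\subset B(0,\frac12)$. In this section,
\[
\Lambda\coloneqq2^{1/m_p}\,.
\]
The next proposition collects the geometric part of the construction. It provides a function $u$ that is locally constant on a family of small sets, on which every smooth function with the same boundary values has a large gradient.

\begin{proposition}\label{prop:geom}
There exist a compact set $\Sigma\subset\Omega$, a function $u\in W^{1,p}_{\rm loc}(\rn)\cap C^\infty(\rn\setminus\Sigma)$, and uniformly bounded Borel sets $G_j\subset\rn$, $j\ge1$, with the following properties. Denote by $G_j^*$ the open $2^{-j-3}$-neighbourhood of $G_j$. Then
\begin{enumerate}[(a)]
\item $\nabla u=0$ on $G_j^*$;
\item $|G_j^*|\le c\,j^{2N}\Lambda^{-jp}$;
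\item every $v\in C^\infty(\rn)$ that coincides with $u$ outside a compact subset of $\Omega$ satisfies
\[
1\le c\sum_{j\ge1}j^{2N}\Lambda^{j(p-1)}\int_{G_j\cap\Omega}|\nabla v|\dd x\,.
\]
\end{enumerate}
The constant $c$ does not depend on $j$ or $v$.
\end{proposition}
\begin{proof}
{\bf Step 1: The Cantor set.} For $j\ge1$, let
\[
\phi(j)\coloneqq\frac{N-p}{N-1}\,j-2\log_2j\quad\text{if }p<N\,,\qquad\phi(j)\coloneqq\frac{p-N}{p-1}\,j+2\log_2j\quad\text{if }p\ge N\,.
\]
In both cases, $0\le\phi(j+1)-\phi(j)\le1$ for all $j\ge j_0$, provided that $j_0\ge1$ is large enough. Put
\[
S\coloneqq\{j>j_0:\lfloor\phi(j)\rfloor>\lfloor\phi(j-1)\rfloor\}\,,\qquad\cC\coloneqq\Big\{\sum_{j\in S}\epsilon_j2^{-j}:\ \epsilon_j\in\{0,1\}\Big\}\,.
\]
Then $\cC$ is compact and $0\in\cC\subset[0,2^{-j_0}]$. Let $\nu$ be the probability measure on $\cC$ obtained by choosing the digits $\epsilon_j$ independently and uniformly. The number of elements of $S\cap[1,j]$ equals $\phi(j)+O(1)$. Fixing the first $j$ digits, we see that, for every $j\ge1$,
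\begin{equation}\label{eq:cantor}
\begin{gathered}
\cC\text{ is covered by at most }c\,2^{\phi(j)}\text{ intervals of length }2^{-j}\,,\\
\nu(I)\le c\,2^{-\phi(j)}\quad\text{for every interval $I$ with }|I|\le2^{2-j}\,.
\end{gathered}
\end{equation}
As $\phi(j)-j\to-\infty$, we have $|\cC|=0$.

We write $x=(y,t)\in\R^{N-1}\times\R$ and set
\[
\Sigma\coloneqq\cC^{N-1}\times\{0\}\quad\text{if }p<N\,,\qquad\Sigma\coloneqq\{0\}\times\cC\quad\text{if }p\ge N\,.
\]
We take $j_0$ so large that $\Sigma\subset\Omega$. Since $\mathcal H^{N-1}(\Sigma)=0$, almost every line parallel to a coordinate axis misses $\Sigma$. So a bounded function $u\in C^\infty(\rn\setminus\Sigma)$ belongs to $W^{1,p}_{\rm loc}(\rn)$ as soon as $|\nabla u|^p$ is integrable near $\Sigma$. Finally, we fix a smooth $\Phi:\R\to[0,1]$ with $\Phi=0$ on $(-\infty,-1]$ and $\Phi=1$ on $[1,\infty)$.

\smallskip
{\bf Step 2: The case $p<N$.} Here $\Lambda=2$. Let $d(y)=\dist(y,\cC^{N-1})$, and let $\mu$ be the product of $N-1$ copies of $\nu$. By \eqref{eq:cantor},
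\begin{equation}\label{eq:sub}
\big|\{x:\dist(x,\Sigma)\le2^{2-j}\}\big|\le c\,j^{-2(N-1)}2^{-jp}\,,\qquad\mu\big(B(y,2^{-j})\big)\le c\,j^{2(N-1)}2^{-j(N-p)}\,.
\end{equation}
Let $\tilde d$ be a regularized distance \cite[Chapter~VI, Theorem~2]{Ste}. It is smooth outside $\cC^{N-1}$, and can be normalized so that $d/c\le\tilde d\le d$ and $|\nabla\tilde d|\le c$. Define
\[
u(y,t)\coloneqq\Phi\big(t/\tilde d(y)\big)\quad\text{if }d(y)>0\,,\qquad u(y,t)\coloneqq\one_{(0,\infty)}(t)\quad\text{if }d(y)=0\,.
\]
On the open set $\{d(y)<|t|\}$, we have $u=\one_{(0,\infty)}(t)$. Hence $u$ is smooth outside $\Sigma$. Where $\nabla u\ne0$, we have $|t|\le\tilde d(y)$, and so $|\nabla u|\le c/\tilde d(y)\le c/\dist(x,\Sigma)$. By \eqref{eq:sub}, the integral of $|\nabla u|^p$ near $\Sigma$ is at most $c\sum_jj^{-2(N-1)}<\infty$.

We set
\[
G_j\coloneqq\{(y,t):\ 2^{-j}<|t|\le2^{1-j},\ d(y)\le|t|/2\}\,.
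\]
On $G_j^*$, we have $d(y)<|t|$ and $\dist(x,\Sigma)\le2^{2-j}$. This gives (a) and, by \eqref{eq:sub}, also (b).

To prove (c), take $z\in\cC^{N-1}$ and $w\in\R^{N-1}$ with $|w|<\frac12$, and consider the segment $t\mapsto(z+tw,t)$, $|t|\le1$. Its endpoints lie outside $\Omega$, and $v=u$ takes the values $0$ and $1$ there. Therefore
\[
1\le2\int_{-1}^1|\nabla v(z+tw,t)|\dd t\,.
\]
We average this inequality over $w$ with respect to Lebesgue measure and over $z$ with respect to $\mu$. The substitution $y=z+tw$ gives
\[
1\le c\int_{-1}^1\int_{\R^{N-1}}|\nabla v(y,t)|\,\frac{\mu\big(B(y,|t|/2)\big)}{|t|^{N-1}}\dd y\dd t\,.
\]
The last fraction vanishes outside $\bigcup_jG_j$. By \eqref{eq:sub}, it is at most $c\,j^{2(N-1)}2^{j(p-1)}$ on $G_j$. Since $\nabla v=\nabla u=0$ on $G_j\setminus\Omega$, we obtain (c).

\smallskip
{\bf Step 3: The case $p\ge N$.} Let $\gamma=\frac{p-N}{p-1}$. Then
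\[
\Lambda=2^{1-\gamma}\,,\qquad\Lambda^{p-1}=2^{N-1}\,,\qquad\Lambda^p=2^{N-\gamma}\,.
\]
Let $d(t)=\dist(t,\cC)$, and define
\[
u(y,t)\coloneqq\int\Phi\Big(\frac{t-\tau}{|y|}\Big)\dd\nu(\tau)\quad\text{if }y\ne0\,,\qquad u(0,t)\coloneqq\nu\big((-\infty,t]\big)\,.
\]
On the open set $\{|y|<d(t)\}$, the function $u$ equals $\nu((-\infty,t])$ and is locally constant. Hence $u$ is smooth outside $\Sigma$. For $y\ne0$, we have
\[
|\nabla u(y,t)|\le c\,|y|^{-1}\nu\big([t-|y|,t+|y|]\big)\,.
\]
Let $2^{-j}<|y|\le2^{1-j}$. The right-hand side is then at most $c\,j^{-2}\Lambda^j$ by \eqref{eq:cantor}, and its integral over $t\in\R$ is a constant. Thus
\[
\int_\R|\nabla u(y,t)|^p\dd t\le c\,j^{-2(p-1)}2^{j(N-1)}\,,
\]
and the integral of $|\nabla u|^p$ over $\{|y|\le1\}$ is at most $c\sum_jj^{-2(p-1)}<\infty$.

We set
\[
G_j\coloneqq\{(y,t):\ 2^{-j}<d(t)\le2^{1-j},\ |y|\le d(t)/2\}\,.
\]
On $G_j^*$, we have $|y|<d(t)$ and $\dist(x,\Sigma)\le2^{2-j}$. This gives (a). By \eqref{eq:cantor}, it also gives $|G_j^*|\le c\,j^22^{-j(N-\gamma)}$, and hence (b).

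To prove (c), take $|w|<\frac12$ and consider the Lipschitz curve $t\mapsto(d(t)w,t)$, $|t|\le1$. Again, its endpoints lie outside $\Omega$, and $v$ takes the values $0$ and $1$ there. As $|\cC|=0$, we get
\[
1\le2\int_{[-1,1]\setminus\cC}|\nabla v(d(t)w,t)|\dd t\,.
\]
Averaging over $w$ and substituting $y=d(t)w$, we arrive at
\[
1\le c\int_{[-1,1]\setminus\cC}\int_{\{|y|\le d(t)/2\}}\frac{|\nabla v(y,t)|}{d(t)^{N-1}}\dd y\dd t\le c\sum_{j\ge1}2^{j(N-1)}\int_{G_j}|\nabla v|\dd x\,.
\]
Since $2^{N-1}=\Lambda^{p-1}$ and $\nabla v=0$ on $G_j\setminus\Omega$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Sigma$, $u$ and $G_j$ be as in Proposition~\ref{prop:geom}. By mollifying indicator functions, we find $\chi_j\in C_c^\infty(G_j^*)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $G_j$, and $|D^i\chi_j|\le c_i2^{ij}$. For a number $L>0$ to be chosen later, we define
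\[
a\coloneqq L\sum_{j\ge1}A_j\chi_j\,,\qquad A_j\coloneqq j^{(4N+2)q}\Lambda^{-j(q-p)}\,.
\]

We first check the regularity of $a$. For $r\in[1,\infty]$, put $s_r=(q-p+p/r)/m_p$. A pair $(s,r)$ violates \eqref{eq:range} exactly when $s<s_r$. By (b),
\[
\|D^i(A_j\chi_j)\|_{L^r}\le c_i\,2^{ij}A_j|G_j^*|^{1/r}\le c_i\,j^{(4N+2)q+2N}\,2^{j(i-s_r)}\,.
\]
In view of \eqref{eq:LP}, we have $a\in B^s_{r,\infty}(\rn)$ for all $0<s<s_r$. As the inequality is strict, also $a\in W^{s,r}(\rn)$ for all such $s$. In particular $a\in L^1(\rn)$, since $s_1>0$. If $p<q$, then $s_\infty>0$, and $a$ is H\"older continuous.

Next, take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $\Sigma$, and let $u_0\coloneqq(1-\eta)u\in C^\infty(\rn)$. Then $u\in u_0+W^{1,1}_0(\Omega)$. By (a), we have $a|\nabla u|^q=0$ almost everywhere, so
\[
\cF[u]=\int_\Omega|\nabla u|^p\dd x
\]
is finite and independent of $L$.

Now let $v\in u_0+C_c^\infty(\Omega)$. Since $a\ge LA_j$ on $G_j$, H\"older's inequality and (b) give
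\[
\int_{G_j\cap\Omega}|\nabla v|\dd x\le|G_j|^{1-\frac1q}(LA_j)^{-\frac1q}\cF[v]^{\frac1q}\le c\,j^{-2N-2}\Lambda^{-j(p-1)}\big(\cF[v]/L\big)^{\frac1q}\,.
\]
Inserting this into (c), we obtain $1\le c\,(\cF[v]/L)^{1/q}\sum_jj^{-2}$. Thus $\cF[v]\ge L/c$, with $c$ independent of $v$ and $L$. For $L$ large enough,
\[
\inf_{v\in u_0+W^{1,1}_0(\Omega)}\cF[v]\le\cF[u]<\frac Lc\le\inf_{v\in u_0+C_c^\infty(\Omega)}\cF[v]\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ADKO} D.~Adamadze, L.~Diening, T.~Kopaliani, and J.~Ok. Double phase meets Muckenhoupt. arXiv:2601.20736, 2026.
\bibitem{BDS} A.~Kh. Balci, L.~Diening, and M.~Surnachev. New examples on Lavrentiev gap using fractals. \emph{Calc. Var. Partial Differential Equations}, 59:Paper No.~180, 2020.
\bibitem{BCM} P.~Baroni, M.~Colombo, and G.~Mingione. Regularity for general functionals with double phase. \emph{Calc. Var. Partial Differential Equations}, 57:Paper No.~62, 2018.
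\bibitem{Bor} M.~Borowski. Smoothness of weight sharply discards Lavrentiev's gap for double phase functionals. arXiv:2509.06567, 2025.
\bibitem{BCFM} M.~Borowski, I.~Chlebicka, F.~De~Filippis, and B.~Miasojedow. Absence and presence of Lavrentiev's phenomenon for double phase functionals upon every choice of exponents. \emph{Calc. Var. Partial Differential Equations}, 63, 2024.
\bibitem{BGS} M.~Bul\'i\v cek, P.~Gwiazda, and J.~Skrzeczkowski. On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals. \emph{Arch. Ration. Mech. Anal.}, 246:209--240, 2022.
\bibitem{CCW} A.~Carbery, M.~Christ, and J.~Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.}, 12:981--1015, 1999.
\bibitem{CM} M.~Colombo and G.~Mingione. Regularity for double phase variational problems. \emph{Arch. Ration. Mech. Anal.}, 215:443--496, 2015.
\bibitem{DM} C.~De~Filippis and G.~Mingione. On the regularity of minima of non-autonomous functionals. \emph{J. Geom. Anal.}, 30:1584--1626, 2020.
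\bibitem{EP} M.~Eleuteri and A.~Passarelli di Napoli. Lipschitz regularity for a priori bounded minimizers of integral functionals with nonstandard growth. arXiv:2310.04692, 2023.
\bibitem{ELM} L.~Esposito, F.~Leonetti, and G.~Mingione. Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations}, 204:5--55, 2004.
\bibitem{FMM} I.~Fonseca, J.~Mal\'y, and G.~Mingione. Scalar minimizers with fractal singular sets. \emph{Arch. Ration. Mech. Anal.}, 172:295--307, 2004.
\bibitem{HO} P.~H\"ast\"o and J.~Ok. Optimal approximation results for non-standard growth functionals in the super-dimensional case. arXiv:2611.15428, 2026.
\bibitem{Hed} L.~I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.}, 36:505--510, 1972.
\bibitem{Pee} J.~Peetre. \emph{New Thoughts on Besov Spaces}. Duke University, Durham, 1976.
\bibitem{Ryc} V.~S. Rychkov. On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains. \emph{J. London Math. Soc. (2)}, 60:237--257, 1999.
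\bibitem{Ste} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{Tol} J.~M. T\"olle. Uniqueness of weighted Sobolev spaces with weakly differentiable weights. \emph{J. Funct. Anal.}, 263:3195--3223, 2012.
\bibitem{Tri} H.~Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, Basel, 1983.
\bibitem{Zh95} V.~V. Zhikov. On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.}, 3:249--269, 1995.
\bibitem{Zh06} V.~V. Zhikov. Density of smooth functions in Sobolev--Orlicz spaces. \emph{J. Math. Sci.}, 132:285--294, 2006.
\end{thebibliography}
\end{document}
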